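\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}

\title{On a pressure criterion for singularities of the non-isentropic Navier--Stokes equations without heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Xin proved that if $\mu>4\lambda$, a strong solution of the three-dimensional compressible Navier--Stokes equations without heat conduction persists as long as its density and temperature are bounded. We prove that it persists as long as the scale-invariant quantity $\int_0^t\|P\|_{L^\infty}ds$ is finite, where $P$ is the pressure. This holds for all physical viscosities and all adiabatic exponents. Vacuum is allowed, and no bound on the density is assumed. At a singular time $T^*$ we also obtain $\limsup_{t\to T^*}(T^*-t)\|P(t)\|_{L^\infty}\ge c$, with $c>0$ independent of the solution. If the bulk viscosity is positive, or the initial entropy is bounded below, the temperature itself must blow up. The results cover the whole space, the torus and bounded domains.

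\medskip\noindent AMS: 35Q35, 35B44, 35B65, 76N10
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous ideal gas in $\Omega\subset\R^3$ obey
\begin{equation}\label{full}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\cL u,\\
c_v[(\rho\theta)_t+\dv(\rho u\theta)]+P\dv u=\kappa\Delta\theta+Q .
\end{cases}
\end{equation}
Here $P=R\rho\theta$, the constants $R,c_v$ are positive, $\kappa\ge0$, and
\[
\cL u=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad Q=2\mu|\fD(u)|^2+\lambda(\dv u)^2,
\]
where $\fD(u)$ is the symmetric part of $\nabla u$. The physical range of the viscosities is
\begin{equation}\label{phys}
\mu>0,\qquad \zeta:=\lambda+\tfrac23\mu\ge0 .
\end{equation}
If $\fD^0(u)$ denotes the trace-free part of $\fD(u)$, the viscous heating takes the form
\begin{equation}\label{Q}
Q=2\mu|\fD^0(u)|^2+\zeta(\dv u)^2 .
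\end{equation}
The endpoint $\zeta=0$ is Stokes' relation, which is the one used for monatomic gases.

Nash \cite{Nash} suggested that a flow can be continued unless quantities such as the density or the temperature become infinite. For $\kappa>0$, Sun--Wang--Zhang \cite{SWZ} proved continuation under bounds on $\rho$, $1/\rho$ and $\theta$ when $\lambda<7\mu$. Wen--Zhu \cite{WZ} and Huang--Li \cite{HL} obtained criteria that allow vacuum. Feireisl--Wen--Zhu \cite{FWZ} then covered the whole range \eqref{phys}, assuming that the density is bounded and that the temperature satisfies a Serrin-type condition. Imploding solutions with $\kappa>0$ were recently constructed by Gu--Huang \cite{GH}.

For $\kappa=0$ the temperature is no longer smoothed. Xin \cite{Xin} and Xin--Yan \cite{XY} showed that classical solutions cannot be global for certain data with vacuum. The closest result to ours is due to Huang--Xin \cite{HX}: if the maximal time $T^*$ is finite, then
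\begin{equation}\label{HX}
\lim_{T\to T^*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|\theta\|_{L^\infty(0,T;L^\infty)}\big)=\infty,
\qquad\text{provided }\mu>4\lambda .
\end{equation}
For the magnetohydrodynamic system, Zhong \cite{Z3} obtained a criterion involving $\|\fD(u)\|_{L^1_tL^\infty_x}$ and $\|P\|_{L^\infty_{t,x}}$ when $3\mu>\lambda$. In two dimensions, Zhong \cite{Z1,Z2} showed that bounds on $\rho$ and $P$ suffice for all physical viscosities. Under slip boundary conditions, Fan--Jiu \cite{FJ} weakened this to $\rho\in L^\infty_{t,x}$ and $P\in L^{p_0}_tL^\infty_x$ for some $p_0\in(1,2]$.

In this paper we reach the endpoint $p_0=1$ in three dimensions, with no hypothesis on the density and no restriction beyond \eqref{phys}. Let $\kappa=0$ and $\gamma=1+R/c_v>1$. As in \cite{CK,HX}, we use the pressure as an unknown. With $\dot f=D_tf=f_t+u\cdot\nabla f$, the system becomes
\begin{equation}\label{sys}
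\begin{cases}
\dot\rho+\rho\dv u=0,\\
\rho\dot u+\nabla P=\cL u,\\
\dot P+\gamma P\dv u=(\gamma-1)Q .
\end{cases}
\end{equation}
We first take $\Omega=\R^3$ and prescribe, for constants $\tilde\rho,\tilde P\ge0$,
\begin{equation}\label{ic}
(\rho,u,P)|_{t=0}=(\rho_0,u_0,P_0),\qquad (\rho,u,P)\to(\tilde\rho,0,\tilde P)\quad\text{as }|x|\to\infty .
\end{equation}

\emph{Notation.} We put $D^{k,l}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^l\}$ and $D^1_0=L^6\cap D^{1,2}$, and write $\|\cdot\|_l$ for the $L^l$ norm. By $\|\theta\|_\infty$ we mean the least $\Theta\in[0,\infty]$ such that $P\le R\Theta\rho$.

Fix $\tilde q\in(3,6]$. The data are assumed to satisfy
\begin{equation}\label{data}
\begin{gathered}
\rho_0,P_0\ge0,\qquad (\rho_0-\tilde\rho,P_0-\tilde P)\in H^1\cap W^{1,\tilde q},\qquad u_0\in D^1_0\cap D^{2,2},\\
-\cL u_0+\nabla P_0=\sqrt{\rho_0}\,f_0\quad\text{for some }f_0\in L^2 .
\end{gathered}
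\end{equation}

\begin{definition}[Strong solutions]
A strong solution on $[0,T]$ is a triple that satisfies \eqref{sys}--\eqref{ic} almost everywhere, with $\rho,P\ge0$ and
\begin{gather*}
(\rho-\tilde\rho,P-\tilde P)\in C([0,T];H^1\cap W^{1,\tilde q}),\qquad (\rho_t,P_t)\in C([0,T];L^2\cap L^{\tilde q}),\\
u\in C([0,T];D^1_0\cap D^{2,2})\cap L^2(0,T;D^{2,\tilde q}),\quad u_t\in L^2(0,T;D^1_0),\quad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gather*}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $\gamma>1$ and assume \eqref{phys}. There is a constant $K=K(\mu,\lambda,\gamma)>0$ with the following property. If the strong solution with data \eqref{data} has a finite maximal time of existence $T^*$, then
\begin{equation}\label{crit}
\int_0^{T^*}\exp\Big(K\int_0^t\|P(s)\|_\infty\,ds\Big)dt=\infty .
\end{equation}
In particular,
\begin{equation}\label{bkm}
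\int_0^{T^*}\|P(t)\|_\infty\,dt=\infty\qquad\text{and}\qquad\limsup_{t\to T^*}\,(T^*-t)\|P(t)\|_\infty\ge\frac1K .
\end{equation}
If $\zeta>0$, there is moreover a constant $C$ such that
\begin{equation}\label{alltime}
\int_0^t\|P(s)\|_\infty\,ds\ge\frac1K\log\frac1{T^*-t}-C\qquad\text{for all }0\le t<T^* .
\end{equation}
\end{theorem}

\begin{theorem}\label{temp}
In the setting of Theorem \ref{main}, suppose that $\zeta>0$, or that $\rho_0^\gamma\le CP_0$ for some constant $C$. Then
\[
\int_0^{T^*}\|\theta(t)\|_\infty^{\frac\gamma{\gamma-1}}dt=\infty\qquad\text{and}\qquad
\limsup_{t\to T^*}\,(T^*-t)^{\frac{\gamma-1}\gamma}\|\theta(t)\|_\infty>0 .
\]
\end{theorem}

\begin{remark}
Since $\|P\|_\infty\le R\|\rho\|_\infty\|\theta\|_\infty$, Theorem \ref{main} gives \eqref{HX} without the condition $\mu>4\lambda$. The system in \cite{HX} is \eqref{sys} with $\gamma=2$. The extra integrability $\rho,P\in L^1$ required there is propagated by the equations and does not affect $T^*$.
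\end{remark}

\begin{remark}
For all $\ell,\tau>0$, the system \eqref{sys} is invariant under
\[
(\rho,u,P)\mapsto(\ell^2\tau^{-1}\rho,\ \tau\ell^{-1}u,\ \tau P)(\ell x,\tau t).
\]
The only norm $L^s_tL^l_x$ of $P$ that all these maps preserve is $L^1_tL^\infty_x$, and $(T^*-t)^{-1}$ is the invariant rate. Thus \eqref{bkm} is critical, like the Beale--Kato--Majda criterion \cite{BKM}. We do not prove that some solution attains this rate. We also leave open whether \eqref{alltime} holds for $\zeta=0$, and whether Theorem \ref{temp} holds when both of its alternatives fail.
\end{remark}

The same conclusions hold for the other boundary conditions treated in \cite{HX}. In the next statement $\tilde\rho=\tilde P=0$, and $D^1_0$ stands for $H^1(\T^3)$ or $H^1_0(\Omega)$.

\begin{theorem}\label{other}
Theorems \ref{main} and \ref{temp} remain true, with $K$ depending also on $\Omega$, in each of the following cases:
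\begin{enumerate}
\item $\Omega=\T^3$ and $\rho_0\not\equiv0$;
\item $\Omega$ is a smooth bounded domain and $u=0$ on $\partial\Omega$.
\end{enumerate}
\end{theorem}

We briefly describe the proof. The condition $\mu>4\lambda$ in \cite{HX} comes from an estimate of $\int\rho|u|^6$, which we do not use. Instead we exploit the sign of the heating term: a large strain must raise the pressure. This is used in three ways.

First, testing the pressure equation with $Q$ controls $\int|\nabla u|^4$. This is exactly the error term in Hoff's estimate for $\dot u$ \cite{Hoff}. The two estimates combine into a linear differential inequality whose coefficients do not involve the density.

Second, we estimate $\nabla P$ with a bounded weight built from $P$, whose material derivative absorbs the strain. The device resembles Alinhac's ghost weight \cite{Al}. It replaces the usual logarithmic estimate of $\|\nabla u\|_\infty$ and so gives the rate in \eqref{bkm}. These two steps settle the case $\zeta>0$.

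Third, when $\zeta=0$, the heating does not see isotropic compression, and we must show separately that mass cannot concentrate. We extend the flow to the half-space of positions and scales. Extensions of this kind come from the theory of quasiconformal flows of Ahlfors, Reimann and Thurston \cite{Ah,Re,Mc}, where $\fD^0(u)$ is assumed bounded. We have no such bound. We show instead that the accumulated shear at a given scale is small whenever that scale is most compressed. It follows that the inverse flow is H\"older continuous with exponent close to $1$.

Section 2 contains the auxiliary inequalities. Theorems \ref{main} and \ref{temp} are proved in Section 3, and Theorem \ref{other} in Section 4.

\section{Preliminaries}

The constants $c_0,C_0,C_1,\dots$ are positive and depend only on $\mu,\lambda,\gamma$, and in Section 4 also on $\Omega$. The constants $C_\ve$ may depend in addition on $\ve$. The constant $C$ may depend on the given solution and on $T^*$, but not on $t$. The values of $c_0,C_0,C$ may change from line to line.

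We use the local theory of Cho--Kim \cite{CK}. It covers $\R^3$ and bounded domains. The periodic version, which is also used in \cite{HX}, has the same proof.

\begin{lemma}\label{local}
Data satisfying \eqref{data} generate a unique strong solution on some interval $[0,T_1]$. The time $T_1$ is bounded below in terms of the norms in \eqref{data}, including $\|f_0\|_2$, and, on $\T^3$, the total mass.
\end{lemma}

The following estimates are classical.

\begin{lemma}\label{classical}
For $v\in D^1_0\cap D^{2,2}$ and $2\le l\le6$,
\begin{equation}\label{ell}
\|\nabla v\|_4\le C_0\|\fD^0(v)\|_4,\qquad \|\nabla^2v\|_l\le C_0\|\cL v\|_l .
\end{equation}
For every ball $B\subset\R^3$ and $v\in H^1(B)$ there is a vector field $w$, whose components are polynomials of degree at most two, such that
\begin{equation}\label{korn}
\|\nabla(v-w)\|_{L^2(B)}\le C_0\|\fD^0(v)\|_{L^2(B)} .
\end{equation}
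\end{lemma}

Inequality \eqref{korn} is the trace-free Korn inequality \cite{Resh,Dain}. The estimates \eqref{ell} follow from Calder\'on--Zygmund theory, because both $\cL$ and $\dv\fD^0(v)=\frac12\Delta v+\frac16\nabla\dv v$ are elliptic. They also hold on $\T^3$, and on smooth bounded domains with $v=0$ on the boundary.

Next we need a weighted form of \eqref{korn}. Fix a radial function $0\le\chi\in C_c^\infty(B_1(0))$ with $\int\chi=1$. Let $\phi(z)=\pi^{-2}(1+|z|^2)^{-2}$, so that
\[
\int\phi=1,\qquad |\nabla\phi|\le4(1+|z|^2)^{-1/2}\phi .
\]

\begin{lemma}\label{wkorn}
Let $v$ be a Lipschitz vector field on $\R^3$. Put $\bar v=\int v\chi$, $\bar F=\int(\nabla v)\chi$ and $h(z)=v(z)-\bar v-\bar Fz$. Then
\[
\int\Big(|\nabla h|^2+\frac{|h|^2}{1+|z|^2}\Big)\phi\,dz\le C_0\int|\fD^0(v)|^2\phi\,dz .
\]
\end{lemma}

\begin{proof}
For $k\ge0$ let $[f]_k$ be the root mean square of $f$ over $B_{2^k}(0)$. Then
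\[
\int|f|^2\phi\simeq\sum_k2^{-k}[f]_k^2,\qquad \int\frac{|f|^2\phi}{1+|z|^2}\simeq\sum_k2^{-3k}[f]_k^2 .
\]
Put $e_k=[\fD^0(v)]_k$. By \eqref{korn} there are affine matrix-valued functions $\ell_k$ with $[\nabla v-\ell_k]_k\le C_0e_k$. Comparing two consecutive ones on $B_{2^k}(0)$ gives
\[
|\ell_{k+1}(0)-\ell_k(0)|+2^k|\nabla\ell_{k+1}-\nabla\ell_k|\le C_0e_{k+1}.
\]
Also $2^k|\nabla\ell_k|\le C_0\|\nabla v\|_\infty$, so $\nabla\ell_k\to0$. Therefore
\[
2^{-k/2}[\nabla v-\ell_0(0)]_k\le C_02^{-k/2}\Big(\sum_{j\le k}e_j+\sum_{j>k}2^{k-j}e_j\Big)=C_0\sum_j2^{-|k-j|/2}\,2^{-j/2}e_j .
\]
Young's convolution inequality gives $\int|\nabla v-\ell_0(0)|^2\phi\le C_0\int|\fD^0(v)|^2\phi$. Since $\chi\le C_0\phi$, we may replace $\ell_0(0)$ by $\bar F$. This bounds the first term.

Since $\int h\chi=0$, Poincar\'e's inequality on successive balls gives $[h]_k\le C_0\sum_{j\le k}2^j[\nabla h]_j$. Equivalently,
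\[
2^{-3k/2}[h]_k\le C_0\sum_{j\le k}2^{-3(k-j)/2}\,2^{-j/2}[\nabla h]_j .
\]
Another application of Young's inequality bounds the second term.
\end{proof}

The last lemma is an elementary case of Adams' trace inequality \cite{Ad}.

\begin{lemma}\label{trace}
Let $0<\beta<1/2$. Suppose that $\rho\ge0$ and $\int_{B_r}\rho\le\Gamma r^{3-\beta}$ for all balls of radius $r\le1$. Then, for every such ball,
\[
\int_{B_r}\rho|f|^2\le C_0\Gamma r^{2-\beta}\big(\|\nabla f\|_{L^2(B_r)}^2+\|f\|_{L^6(B_r)}^2\big).
\]
\end{lemma}

\begin{proof}
The mean $\bar f$ of $f$ over $B_r$ satisfies $|\bar f|^2\le C_0r^{-1}\|f\|_{L^6(B_r)}^2$. For almost every $y\in B_r$,
\[
|f(y)-\bar f|^2\le C_0\Big(\int_{B_r}\frac{|\nabla f(z)|}{|y-z|^2}dz\Big)^2\le C_0r\int_{B_r}\frac{|\nabla f(z)|^2}{|y-z|^2}dz .
\]
Integrate against $\rho(y)$ and use $\int_{B_r}\rho(y)|y-z|^{-2}dy\le C_0\Gamma r^{1-\beta}$, which follows by summing over dyadic shells around $z$.
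\end{proof}

\section{Proof of Theorems \ref{main} and \ref{temp}}

Throughout this section $T^*<\infty$ and $0\le t<T^*$. We write
\[
M(t)=1+\|P(t)\|_\infty,\quad A(t)=\int_0^tM\,ds,\quad \cD(t)=\|\nabla\dot u(t)\|_2,\quad \Pi=P-\tilde P,\quad F=\nabla u,
\]
where $F_{ij}=\partial_ju_i$. Note that $|\Pi|\le M$. On compact subintervals of $[0,T^*)$ we have $\nabla u\in L^2_tL^\infty_x$ and $\dot u\in L^2_tD^1_0$. Hence the flow $X_t$ of $u$ is bi-Lipschitz, and
\begin{equation}\label{transport}
\frac d{dt}\int f=\int(\dot f+f\dv u),\qquad \dot F=\nabla\dot u-F^2 .
\end{equation}

We begin with an estimate that needs no information on the density.

\begin{lemma}\label{energy}
We have
\[
\int\big(\rho|\dot u|^2+|\nabla u|^2+|\nabla u|^3+|\Pi|^3\big)dx\le Ce^{C_0A(t)},\qquad \int_0^{T^*}e^{-C_0A}\cD^2\,dt\le C .
\]
\end{lemma}

\begin{proof}
Let $\mathbb S(F)=\mu(F+F^{\top})+\lambda(\operatorname{tr}F)I$ and $\mathsf T=\mathbb S(F)-\Pi I$, so that $\rho\dot u=\dv\mathsf T$. Hoff's identity reads
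\begin{equation}\label{hoff}
\frac12\frac d{dt}\int\rho|\dot u|^2=-\int\big(\dot{\mathsf T}+\mathsf T\dv u-\mathsf TF^{\top}\big):\nabla\dot u .
\end{equation}
To justify it for strong solutions, write the momentum equation in Lagrangian coordinates:
\[
\rho_0\,(\dot u\circ X_t)=\dv\big((\mathsf T\circ X_t)\operatorname{cof}\nabla X_t\big).
\]
The matrix on the right is locally $H^1$ in time with values in $L^2$. We may therefore mollify in time, differentiate in time, test with the mollification of $\dot u\circ X_t$, and pass to the limit. This gives \eqref{hoff}.

By \eqref{sys} and \eqref{transport}, the bracket in \eqref{hoff} differs from $\mathbb S(\nabla\dot u)$ by at most $C_0|F|(|F|+|\Pi|+\tilde P)$. Also $\int\mathbb S(\nabla\dot u):\nabla\dot u\ge\mu\cD^2$, since $\mu+\lambda>0$. Thus
\begin{equation}\label{e1}
\frac d{dt}\int\rho|\dot u|^2+\mu\cD^2\le C_0\int(|F|^4+\Pi^4)+C\int|F|^2 .
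\end{equation}

Next, the pressure equation gives
\[
\frac d{dt}\int\Pi Q=(\gamma-1)\int Q^2+\int\big(\Pi\dot Q+(\Pi-\gamma P)Q\dv u\big).
\]
Here $|\dot Q|\le C_0(|F||\nabla\dot u|+|F|^3)$, and $\int Q^2\ge c_0\int|F|^4$ by \eqref{Q} and \eqref{ell}. By Young's inequality, for every $\ve>0$,
\begin{equation}\label{e2}
-\frac d{dt}\int\Pi Q+c_0\int|F|^4\le\ve\cD^2+C_\ve\int\Pi^4+C\int|F|^3,
\end{equation}
with $c_0$ independent of $\ve$. From \eqref{transport} and the pressure equation we also get
\begin{align}
\frac d{dt}\int|F|^3&\le C_0\Big(\cD^2+\int|F|^4\Big),\label{e3}\\
\frac d{dt}\int|\Pi|^3&\le\ve\int|F|^4+C_\ve\int\Pi^4+C\int(|\Pi|^3+|F|^3),\label{e4}\\
\frac d{dt}\int|F|^2&\le\ve\cD^2+C_\ve\int(|F|^2+|F|^3).\label{e5}
\end{align}

Define
\[
\cE=\int\big(\rho|\dot u|^2-k_1\Pi Q+k_2|F|^3+k_3|\Pi|^3+|F|^2\big).
\]
Choose $k_1$ so that $k_1c_0\ge C_0+2$, with the constants of \eqref{e1} and \eqref{e2}. Then choose $k_2>0$ so that $k_2C_0\le\min\{1,\mu/4\}$, with the constant of \eqref{e3}. Then choose $k_3$ so large that
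\[
k_1|\Pi|Q\le\tfrac12\big(k_2|F|^3+k_3|\Pi|^3\big).
\]
With this choice $\cE$ is comparable to the first integral in the lemma. Finally take $\ve$ small. Combining \eqref{e1}--\eqref{e5}, we obtain
\[
\cE'+\frac\mu2\cD^2\le C_0\int\Pi^4+C\cE\le(C_0M+C)\cE .
\]
Both assertions follow on multiplying by $e^{-C_0A-Ct}$ and integrating.
\end{proof}

The next two lemmas are valid for all $\zeta\ge0$, but are needed only when $\zeta=0$. Put
\[
\beta=\frac{\gamma-1}{2\gamma}\in\Big(0,\frac12\Big),\qquad\text{so that}\quad\frac1\gamma=1-2\beta .
\]

\begin{lemma}\label{morrey}
For every ball $B_r$ of radius $r\le1$,
\[
\int_{B_r}\rho(y,t)\,dy\le\Gamma(t)\,r^{3-\beta},\qquad\text{where }\ \Gamma=CM^{1/\gamma}e^{C_0A}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\beta/3$. We shall show that $X_t^{-1}$ is H\"older continuous with exponent $1-\delta$.

\emph{Step 1. A flow of positions and scales.} For $\xi=(x,r)\in\R^3\times(0,\infty)$ put $v(z)=r^{-1}u(x+rz,t)$, and let $\bar v,\bar F,h$ be as in Lemma \ref{wkorn}. Define
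\[
U=r\bar v,\qquad d=\tfrac13\operatorname{tr}\bar F,\qquad \sigma^2=\int|\fD^0(v)|^2\phi\,dz,\qquad p=\int P(x+rz,t)\phi\,dz .
\]
Then $\nabla_xU=\bar F=dI+\bar F^a+\bar F^0$. Here $\bar F^a$ is antisymmetric, and $\bar F^0=\int\fD^0(v)\chi$ satisfies $|\bar F^0|\le C_0\sigma$. Moreover,
\[
\partial_rU=\int(\nabla h)z\,\chi,\qquad r\nabla_xd=-\frac13\int\dv h\,\nabla\chi,\qquad r\partial_rd=-\frac13\int\dv h\,\dv(z\chi).
\]
By Lemma \ref{wkorn}, these three quantities are bounded by $C_0\sigma$.

The field $V=(U,rd)$ is smooth in $\xi$ and satisfies $|\nabla_\xi V|\le C_0\|\nabla u\|_\infty$. It extends continuously to $r=0$ as $(u,0)$. Its flow $\Phi_t$ is therefore a bi-Lipschitz homeomorphism of the closed half-space, smooth in the interior, with $\Phi_t(y,0)=(X_t(y),0)$.

Fix $\xi_0=(y,r_0)$ with $r_0>0$. Along the trajectory $\Phi_t(\xi_0)=(x(t),r(t))$ put
\[
a(t)=\log\frac{r(t)}{r_0}=\int_0^td\,ds,\qquad \Sigma(t)=\int_0^t\sigma\,ds .
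\]
We have just seen that the symmetric part of $\nabla_\xi V$ differs from $d$ times the identity by at most $C_1\sigma$, and that $r|\nabla_\xi d|\le C_1\sigma$. Hence every tangent vector $\eta(t)=\nabla\Phi_t(\xi_0)\eta_0\ne0$ satisfies
\[
\Big|\frac d{dt}\log\frac{|\eta|}r\Big|\le C_1\sigma,\qquad |\nabla_\xi d\cdot\eta|\le C_1\sigma e^{C_1\Sigma}\frac{|\eta_0|}{r_0}.
\]
Integration in time gives the following bounds, the first in operator norm:
\begin{equation}\label{dist}
|\nabla\Phi_t^{-1}(x(t),r(t))|\le\frac{r_0}{r(t)}e^{C_1\Sigma(t)},\qquad r_0|\partial_{r_0}a(t)|\le e^{C_1\Sigma(t)}-1 .
\end{equation}

\emph{Step 2. The averaged pressure.} Test $P_t+\dv(Pu)=(\gamma-1)(Q-P\dv u)$ with the function $r^{-3}\phi((\cdot-x)/r)$. Along any absolutely continuous curve $(x(t),r(t))$ this gives
\begin{equation}\label{pgen}
p'=\int P\Big[-3\frac{r'}r\phi+\Big(v-\frac{x'}r-\frac{r'}rz\Big)\cdot\nabla\phi\Big]dz+(\gamma-1)\int(Q-P\dv v)\phi\,dz,
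\end{equation}
where $P$ and $Q$ are evaluated at $x+rz$. Along our trajectory $x'=r\bar v$ and $r'=rd$. Since $\phi$ is radial, $\bar F^az\cdot\nabla\phi=0$. Also $\dv v=3d+\dv h$. Thus
\[
p'+3\gamma dp=(\gamma-1)\int Q\phi+\int P\big[(h+\bar F^0z)\cdot\nabla\phi-(\gamma-1)\phi\dv h\big].
\]
We have $\int P^2\phi\le Mp$. By the Cauchy--Schwarz inequality and Lemma \ref{wkorn}, the last integral above is at most $C_0\sigma\sqrt{Mp}$ in absolute value. In view of \eqref{Q},
\begin{equation}\label{heat}
p'+3\gamma dp+C_2Mp\ge\sigma^2/C_3 .
\end{equation}
Choose $L=L(\mu,\lambda,\gamma)$ so large that $\exp(C_1\sqrt{C_3/L})-1\le\delta$. Define
\[
b(t)=3\gamma a(t)+\log M(t)+(C_2+L)A(t),\qquad m(t)=\min_{0\le s\le t}b(s).
\]
Multiply \eqref{heat} by $e^{3\gamma a+C_2A}=M^{-1}e^{b-LA}$, integrate, and use $0\le p\le M$. The result is
\begin{equation}\label{star}
\int_0^t\frac{\sigma^2}Me^{b-LA}\,ds\le C_3e^{b(t)-LA(t)} .
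\end{equation}

\emph{Step 3. Two bounds for the shear.} Suppose first that $b(t)=m(t)$. Then \eqref{star} gives $\int_0^t\sigma^2M^{-1}e^{-LA}\le C_3e^{-LA(t)}$. Since $\int_0^tMe^{LA}\le e^{LA(t)}/L$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{small}
\Sigma(t)^2\le C_3/L\qquad\text{whenever }b(t)=m(t).
\end{equation}
For a general $t$, put $n=b(t)-m(t)\ge0$ and
\[
S(s)=e^{m(t)-LA(t)}+\frac1{C_3}\int_0^s\frac{\sigma^2}Me^{b-LA},\qquad 0\le s\le t .
\]
By \eqref{star}, $S\le2e^{b-LA}$ on $[0,t]$. Hence $S'\ge\sigma^2S/(2C_3M)$ and $S(t)/S(0)\le2e^n$. It follows that $\int_0^t\sigma^2/M\le2C_3(1+n)$, and so
\begin{equation}\label{large}
2C_1\Sigma(t)\le2C_1\sqrt{2C_3(1+n)A(t)}\le\frac{1+n}{3\gamma}+C_0A(t).
\end{equation}

\emph{Step 4. A lower bound for $m$.} Fix $t$ and $y$, and regard $m(t)$ as a function of $r_0$. It is locally Lipschitz, being the minimum of a locally equi-Lipschitz family of $C^1$ functions. At a point of differentiability, its derivative equals $\partial_{r_0}b(s_*)=3\gamma\partial_{r_0}a(s_*)$, where $s_*\in[0,t]$ is any minimizing time. Since $b(s_*)=m(s_*)$, we can apply \eqref{small} at time $s_*$. With \eqref{dist} and the choice of $L$, this gives
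\[
r_0|\partial_{r_0}m(t)|\le3\gamma\delta\qquad\text{for almost every }r_0>0 .
\]
On the other hand, H\"older's inequality gives
\begin{equation}\label{speed}
|r'|=r|d|\le C_0\|\nabla u\|_3 .
\end{equation}
Let $r_*=1+2C_0\int_0^t\|\nabla u\|_3\,ds$. By Lemma \ref{energy}, $r_*\le Ce^{C_0A(t)}$. If $r_0\ge r_*$, then $r(s)\ge r_0/2$ on $[0,t]$, so $m(t)\ge-3\gamma\log2$. Integrating the derivative bound down from $r_*$, we obtain for every $r_0>0$
\begin{equation}\label{mlow}
e^{-m(t)/(3\gamma)}\le2r_*^\delta\max\{1,r_0^{-\delta}\}.
\end{equation}

\emph{Step 5. H\"older continuity.} Write $r=r(t)$. By definition,
\[
-3\gamma a(t)=-n-m(t)+\log M(t)+(C_2+L)A(t).
\]
Together with \eqref{large} and \eqref{mlow}, this gives
\begin{equation}\label{key}
\frac{r_0}re^{2C_1\Sigma(t)}\le\Lambda\max\{1,r_0^{-\delta}\},\qquad \Lambda:=CM(t)^{1/(3\gamma)}e^{C_0A(t)}\ge1 .
\end{equation}
Hence, by \eqref{dist},
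\[
|\nabla\Phi_t^{-1}|^2\le\frac\Lambda r\max\{r_0,r_0^{1-\delta}\}.
\]
If $r_0\ge1$, then \eqref{key} gives $r_0\le\Lambda r$, and so $|\nabla\Phi_t^{-1}|\le\Lambda$. If $r_0<1$, it gives $r_0^{1+\delta}\le\Lambda r$, and so $|\nabla\Phi_t^{-1}|\le\Lambda(\Lambda r)^{-\delta/(1+\delta)}$. Since $\Phi_t$ is onto, we conclude that
\[
|\nabla\Phi_t^{-1}(x,r)|\le\Lambda r^{-\delta}\qquad\text{for all }x\in\R^3,\ 0<r\le1 .
\]
If $|x-\hat x|\le r\le1$, integrate this bound along the polygon through $(x,0)$, $(x,r)$, $(\hat x,r)$, $(\hat x,0)$. This yields $|X_t^{-1}(x)-X_t^{-1}(\hat x)|\le C_0\Lambda r^{1-\delta}$. By conservation of mass,
\[
\int_{B_r}\rho(t)=\int_{X_t^{-1}(B_r)}\rho_0\le C\Lambda^3r^{3-3\delta},
\]
which is the assertion.
\end{proof}

We can now estimate the contribution of inertia to the velocity gradient. Let
\[
\cI(t)=\sup_x\int\frac{\rho|\dot u|(y,t)}{|x-y|^2}\,dy .
\]

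\begin{lemma}\label{inertia}
We have $\displaystyle\int_0^t\cI\,ds\le C+C\int_0^te^{C_0A}\,ds$.
\end{lemma}

\begin{proof}
For $r\le1$, Lemma \ref{morrey} gives
\[
\int_{B_r}\rho|\dot u|\le(\Gamma r^{3-\beta})^{1/2}\Big(\int_{B_r}\rho|\dot u|^2\Big)^{1/2}.
\]
We bound the last integral in two ways: by Lemma \ref{energy}, and by Lemma \ref{trace} with $\|\dot u\|_6\le C\cD$. This gives
\begin{equation}\label{two}
r^{-2}\int_{B_r}\rho|\dot u|\le C\min\big\{e^{C_0A}\Gamma^{1/2}r^{-(1+\beta)/2},\ \Gamma r^{1/2-\beta}\cD\big\}.
\end{equation}
Sum over dyadic $r\le1$, using the first bound for $r\ge1/M$ and the second for $r<1/M$. The region $|x-y|>1$ contributes at most $Ce^{C_0A}\Gamma^{1/2}$, because a covering by unit balls shows that $\int_{|x-y|>1}\rho|x-y|^{-4}dy\le C\Gamma$. Since $\Gamma=CM^{1-2\beta}e^{C_0A}$, we obtain
\[
\cI\le Ce^{C_0A}\big(M^{1-\beta/2}+M^{1/2-\beta}\cD\big)\le Ce^{C_0A}(M+\cD^2)^{1-\beta/2}.
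\]
By Lemma \ref{energy}, there is $k=k(\mu,\lambda,\gamma)>0$ such that $e^{-kA}(M+\cD^2)$ is integrable on $(0,T^*)$. Young's inequality gives $\cI\le e^{-kA}(M+\cD^2)+Ce^{C_0A}$ with a larger $C_0$, and the lemma follows.
\end{proof}

We state the higher-order estimate in a form that also covers bounded domains. Suppose that we are given functions $H(x,t)$, $\cQ(x,t)$ and $0\le g\in L^1_{\rm loc}([0,T^*))$. We assume that $H$ is absolutely continuous along particle paths, with $\dot H\in L^1_{\rm loc}([0,T^*);L^\infty)$, and that
\begin{equation}\label{H}
\begin{gathered}
P\le H\le2\|P\|_\infty,\qquad \cQ\ge Q,\\
|\dv u|\le C_0(\sqrt{\cQ}+M)+g,\qquad \dot H\ge c_0\cQ-C_0M(M+g).
\end{gathered}
\end{equation}
In this section we shall take $H=P$ and $\cQ=Q$. For that choice, the last inequality in \eqref{H} follows from the bound on $\dv u$, the pressure equation and Young's inequality. Put
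\[
A_g(t)=A(t)+\int_0^tg\,ds,\qquad q=\min\{\tilde q,10/3\}.
\]

\begin{lemma}\label{high}
Under \eqref{H}, we have $M(t)+\|\rho(t)\|_\infty+\|\nabla P(t)\|_q\le Ce^{C_0A_g(t)}$.
\end{lemma}

\begin{proof}
Let $N(t)=1+\|H(t)\|_\infty$, so that $M\le N\le2M$. Integrating $\dot H$ along particle paths and taking suprema shows that $N$ is locally absolutely continuous, with $N'\ge-C_0N(M+g)$. Hence
\begin{equation}\label{N}
\sup_{s\le t}N(s)\le N(t)e^{C_0A_g(t)},\qquad \int_0^t(N'/N)_+\,ds\le\log N(t)+C_0A_g(t).
\end{equation}
The weight $W=N/(N+H)$ takes values in $[1/2,1]$. By \eqref{H},
\begin{equation}\label{W}
D_t\log W=\frac{HN'}{N(N+H)}-\frac{\dot H}{N+H}\le\frac12\Big(\frac{N'}N\Big)_+-\frac{c_0\cQ}{2N}+C_0(M+g).
\end{equation}

We first bound the density. Integrating \eqref{W} along a particle path gives
\[
\int_0^t\frac{c_0\cQ}{2N}\,ds\le\log2+\frac12\log N(t)+C_0A_g(t).
\]
Since $|\dv u|\le c_0\cQ/(6N)+C_0(M+g)$, the continuity equation yields
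\begin{equation}\label{rho}
\|\rho(t)\|_\infty\le CN(t)^{1/6}e^{C_0A_g(t)} .
\end{equation}
By H\"older's inequality, $3<q\le10/3$ and Lemma \ref{energy},
\begin{equation}\label{rq}
\begin{aligned}
\|\rho\dot u\|_q^q&\le\|\rho\|_\infty^{\frac{5q-6}4}\Big(\int\rho|\dot u|^2\Big)^{\frac{6-q}4}\|\dot u\|_6^{\frac{3q-6}2}\\
&\le C(1+\|\rho\|_\infty)^3e^{C_0A}(1+\cD^2)\le CN^{1/2}e^{C_0A_g}(1+\cD^2).
\end{aligned}
\end{equation}

Now differentiate the pressure equation in space and take the scalar product with $\nabla P$. Only the symmetric part of $\nabla u$ contributes to the stretching term. By \eqref{Q} and \eqref{H},
\[
|\fD(u)|\le C_0(\sqrt{\cQ}+M+g),\qquad |\nabla Q|\le C_0\sqrt Q\,|\nabla^2u| .
\]
Therefore
\[
D_t|\nabla P|\le C_0(\sqrt{\cQ}+M+g)|\nabla P|+C_0(\sqrt{\cQ}+M)|\nabla^2u| .
\]
The terms containing $\sqrt{\cQ}$ can be absorbed by the negative term in \eqref{W}, because
\[
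C_0\sqrt{\cQ}\,|\nabla P|^{q-1}\big(|\nabla P|+|\nabla^2u|\big)\le\frac{c_0\cQ}{2N}|\nabla P|^q+C_4M\big(|\nabla P|^q+|\nabla^2u|^q\big).
\]
Let $Y=\int W|\nabla P|^q$. Using \eqref{transport} and the estimate $\|\nabla^2u\|_q\le C_0(\|\rho\dot u\|_q+\|\nabla P\|_q)$ from \eqref{ell}, we find
\[
Y'\le\Big[\frac12\Big(\frac{N'}N\Big)_++C_0(M+g)\Big]Y+C_0M\|\rho\dot u\|_q^q .
\]
Lemma \ref{energy} gives $\int_0^t\cD^2\le Ce^{C_0A(t)}$. So Gronwall's inequality, \eqref{N} and \eqref{rq} imply
\begin{equation}\label{Y}
\|\nabla P(t)\|_q^q\le2Y(t)\le CN(t)^2e^{C_0A_g(t)} .
\end{equation}
Since $q>3$, Sobolev's inequality and Lemma \ref{energy} now give
\[
N\le C\big(1+\|\Pi\|_3+\|\nabla P\|_q\big)\le CN^{2/3}e^{C_0A_g}.
\]
Thus $N\le Ce^{C_0A_g}$. Inserting this in \eqref{rho} and \eqref{Y} completes the proof.
\end{proof}

\begin{lemma}\label{ext}
Under \eqref{H}, we have $A_g(t)\to\infty$ as $t\to T^*$.
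\end{lemma}

\begin{proof}
Suppose that $A_g$ is bounded. Then so are $M$, $\|\rho\|_\infty$, $\|\nabla P\|_q$ and the integrals in Lemma \ref{energy}, and $\cD\in L^2(0,T^*)$. Consequently $\|\rho\dot u\|_l\le C(1+\cD)$ for $2\le l\le6$, and
\[
\|\nabla u\|_\infty\le C\big(\|\nabla u\|_2+\|\nabla^2u\|_q\big)\le C(1+\cD).
\]
For $l\in\{2,\tilde q\}$ put $y_l=\|\nabla\rho\|_l+\|\nabla P\|_l$. Differentiating the first and third equations of \eqref{sys} and using \eqref{ell}, we get
\[
y_l'\le C(1+\|\nabla u\|_\infty)(y_l+\|\nabla^2u\|_l)\le C(1+\cD^2)(1+y_l).
\]
So $y_2$ and $y_{\tilde q}$ are bounded, and by \eqref{ell} so is $\|\nabla^2u\|_2$. The same two equations show that $y=\|\rho-\tilde\rho\|_2^2+\|\Pi\|_2^2$ satisfies $y'\le C(1+\cD)(1+y)$. Thus $y$ is bounded too.

It follows that for almost every $t<T^*$ the state $(\rho,u,P)(t)$ satisfies \eqref{data}, with $f_0=-\sqrt\rho\,\dot u(t)$ and with norms bounded independently of $t$. Applying Lemma \ref{local} at such a time close to $T^*$ continues the solution past $T^*$. This is a contradiction.
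\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H=P$ and $\cQ=Q$. Let $K$ be the larger of the constants $C_0$ in the conclusions of Lemmas \ref{inertia} and \ref{high}. Recall that $A(t)=t+\int_0^t\|P\|_\infty ds$.

If $\zeta>0$, then $|\dv u|\le\sqrt{Q/\zeta}$, so \eqref{H} holds with $g=0$. Lemmas \ref{high} and \ref{ext} give $A'\le Ce^{KA}$ and $A(t)\to\infty$. Integrating $(e^{-KA})'\ge-C$ from $t$ to $T^*$, we obtain $e^{-KA(t)}\le C(T^*-t)$. This is \eqref{alltime}, and it implies \eqref{crit}.

If $\zeta=0$, we use the effective viscous flux $G=(2\mu+\lambda)\dv u-\Pi$. It belongs to $H^1$ and solves $\Delta G=\dv(\rho\dot u)$. Hence $|G|\le\cI/(4\pi)$, and \eqref{H} holds with $g=C_0\cI$. Suppose that \eqref{crit} fails, that is, $e^{KA}\in L^1(0,T^*)$. Then $g\in L^1(0,T^*)$ by Lemma \ref{inertia}. Lemma \ref{high} now gives $M\le Ce^{KA}$, so $M\in L^1(0,T^*)$ as well. Thus $A_g$ is bounded, which contradicts Lemma \ref{ext}.

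The first statement in \eqref{bkm} is immediate from \eqref{crit}. If the second failed, we would have $\|P(t)\|_\infty\le c/(T^*-t)$ near $T^*$ for some $c<1/K$. The integrand in \eqref{crit} would then be at most $C(T^*-t)^{-Kc}$, which is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{temp}]
Along a particle path let $J=\exp\int_0^t\dv u\,ds$, so that $\rho=\rho_0/J$. By \eqref{sys} and \eqref{Q},
\[
\frac d{dt}(PJ^\gamma)=(\gamma-1)QJ^\gamma\ge\frac{4(\gamma-1)\zeta}{\gamma^2}\Big(\frac d{dt}J^{\gamma/2}\Big)^2 .
\]
If $\rho_0^\gamma\le CP_0$, this gives $\rho^\gamma\le CP$. If $\zeta>0$, it gives $(J^{\gamma/2}-1)^2\le CtPJ^\gamma$, and hence $J^{-\gamma}\le C(1+P)$. In both cases $\rho\le C(1+P)^{1/\gamma}$. Since $P\le R\|\theta\|_\infty\rho$, we deduce
\[
1+\|P\|_\infty\le C(1+\|\theta\|_\infty)^{\gamma/(\gamma-1)} .
\]
The theorem now follows from \eqref{bkm}.
\end{proof}

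\section{Proof of Theorem \ref{other}}

Lemma \ref{energy}, the case $\zeta>0$ of Theorem \ref{main}, and Theorem \ref{temp} rely on the domain only through \eqref{ell} and Sobolev's inequality. We give the changes that are needed in Section 3. In the definition of $\cI$ we now take $x,y\in\Omega$, with the periodic distance on $\T^3$.

\medskip
\emph{Case I. The torus.} We apply Lemma \ref{morrey} to the periodic extension of the solution. The bound \eqref{speed} still holds. For $r\le1$ its proof is unchanged. For $r>1$ we write $rd=-\frac13\int u(x+rz)\cdot\nabla\chi\,dz$, subtract the mean of $u$, and use Poincar\'e's inequality on $\T^3$.

The inequality $\|\dot u\|_6\le C\cD$ now holds only after subtracting the mean $\omega$ of $\dot u$. Since $\int\rho\dot u=0$ and $\int\rho=\int\rho_0>0$, H\"older's inequality and Lemma \ref{trace} give
\[
|\omega|\le C\int\rho|\dot u-\omega|\le C\min\big\{\|\rho\|_\infty^{1/6},\ \Gamma^{1/2}\big\}\cD .
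\]
By the first bound, $\|\dot u\|_6\le C(1+\|\rho\|_\infty)^{1/6}\cD$. Because
\[
\frac{5q-6}4+\frac16\cdot\frac{3q-6}2\le3,
\]
the estimate \eqref{rq} remains valid. By the second bound, the second entry of the minimum in \eqref{two} acquires the extra term $\Gamma^{3/2}r^{1-\beta}\cD$. Its sum over dyadic $r<1/M$ is at most $Ce^{C_0A}M^{1/2-2\beta}\cD$, so Lemma \ref{inertia} remains valid. In Lemma \ref{ext}, the mean of $u$ is controlled by $\|\nabla u\|_2$ and the conservation of $\int\rho u$.

Finally, the mean of $G$ is $-\int P$, and the gradient of the periodic Green function is $O(|x-y|^{-2})$. Hence $|G|\le M+C_0\cI$, and \eqref{H} holds with $H=P$, $\cQ=Q$ and $g=C_0\cI$. The proof concludes as in Section 3.

\medskip
\emph{Case II. A bounded domain.} Extend $\rho,u,P$ by zero. Then $u(t)$ is Lipschitz on $\R^3$ for almost every $t$, and $\dot u(t)\in H^1(\R^3)$. The conservative forms of the density and pressure equations hold on $\R^3$ in the sense of distributions. So Lemmas \ref{morrey} and \ref{inertia} hold with the same proofs, and Lemmas \ref{high} and \ref{ext} are unchanged.

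It remains to verify \eqref{H} with $g=C_0\cI$ when $\zeta=0$. Here $G$ satisfies no useful boundary condition, so we add an averaged pressure to $H$. For $x\in\Omega$ let $r=\operatorname{dist}(x,\partial\Omega)$. Define $v,h,\sigma,p$ at the point $(x,r)$ as in the proof of Lemma \ref{morrey}, and set
\[
H=P+p,\qquad \cQ=Q+\sigma^2 .
\]
The first line of \eqref{H} is clear.

Since $\partial\Omega$ is smooth, the set $\{z\in B_2(0):x+rz\notin\Omega\}$ has measure at least $c_0$. Almost everywhere on this set, $\nabla h=-\bar F$ and $h=-\bar v-\bar Fz$. Lemma \ref{wkorn} therefore gives $|\bar F|+|\bar v|\le C_0\sigma$, and then
\begin{equation}\label{bdry}
\int\Big(|\nabla v|^2+\frac{|v|^2}{1+|z|^2}\Big)\phi\,dz\le C_0\sigma^2 .
\end{equation}

In the ball $B=B_r(x)\subset\Omega$, write $u=w_1+w_2+w_3$. Here $w_1$ is the convolution of $\rho\dot u\mathbf 1_B$ with the fundamental solution of $\cL$, and $w_2=(2\mu+\lambda)^{-1}\nabla\Delta^{-1}(P\mathbf 1_B)$. In $B$ we have
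\[
r^{-1}|w_1|+|\nabla w_1|\le C_0\cI,\qquad r^{-1}|w_2|+|\dv w_2|\le C_0M,\qquad \cL w_3=0 .
\]
By \eqref{bdry}, the root mean square of $w_3$ over $B$ is at most $C_0r(\sigma+M+\cI)$. The interior estimate for $\cL w_3=0$ now gives
\begin{equation}\label{int}
r^{-1}|u(x)|+|\dv u(x)|\le C_0(\sigma+M+\cI).
\end{equation}
This proves the bound on $\dv u$ in \eqref{H}.

Along a particle path, $|r'|\le|x'|=|u(x)|$. Inserting \eqref{bdry} and \eqref{int} into \eqref{pgen} and into the pressure equation, we obtain
\[
\dot p\ge2\mu(\gamma-1)\sigma^2-C_0M(\sigma+M+\cI),\qquad \dot P\ge(\gamma-1)Q-C_0M(\sigma+M+\cI).
\]
Their sum and Young's inequality give the last inequality in \eqref{H}. Since $|u(x)|\le r\|\nabla u\|_\infty$, the same formulas give $|\dot H|\le C(M+\|\nabla u\|_\infty)^2$, which is locally integrable in time. Thus all the assumptions accompanying \eqref{H} hold, and the argument of Section 3 completes the proof. \qed

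\end{document}
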